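\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A Tunable Nonlinear Acoustic Lens without Ringing and with Efficiency Approaching One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We design a nonlinear acoustic lens for water whose sound bullet does not ring and which radiates a fraction of its input energy arbitrarily close to one. A dense array of Hertzian chains strikes a limp, heavy sheet, and the focus is set by small gaps in the chains, which place no bound on the delay. The beads, the sheet and the three-dimensional sound field are treated as one coupled system, with no assumed interface motion and no fitted amplitude. For a sufficiently wide lens, we prove that each chain strikes once, that the focal pressure changes sign exactly once, and that the tail of the pulse is completely monotone everywhere in the water. One lens does this over a whole region of focal points. The results are theoretical.
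\end{abstract}

\maketitle

\section{Introduction}

Short, intense, focused pulses of sound are needed in ultrasonic imaging, therapy and underwater sensing. Granular chains are natural sources of such pulses, because the Hertzian contact between beads turns an impact into a narrow solitary wave \cite{Nesterenko}. Spadoni and Daraio used an array of chains, delayed by pre-compression, to form a focused pulse called a sound bullet \cite{Spadoni}. Donahue \emph{et al.} built a two-dimensional version with 13 chains and moved its focus in water \cite{Donahue}.

That lens is limited by its interface with the water. The interface resonates, so oscillations follow the bullet. Its strength restricts the pre-compression, and hence the delay, to about 55~$\mu$s. The accompanying theory prescribes the motion of the interface and fits the amplitude, so it predicts neither the ringing nor the transmitted energy. Reflection of solitary waves at elastic boundaries has been studied in detail \cite{Yang}. Harput \emph{et al.} later modeled a clamped matching plate and selected it for pressure and bandwidth \cite{Harput17,Harput16}. Their single chain emits a train of pulses, and they identify low output pressure as a major drawback. We know of no earlier granular lens shown to be free of ringing or to radiate nearly all of its energy.

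In this work, we give a design with both properties and prove them from the coupled equations of motion. The design has three advantages. First, the interface has mass but no stiffness and is only ever pushed, which excludes an oscillating tail. Second, the dependence of the contact time on impact speed allows the same beads to be matched to the water at different angles of emission, so the efficiency can approach one while the focus is moved. Third, the delay is produced by gaps, so it neither loads the interface nor alters the pulse.

Several ingredients are known. Propagation by binary collisions is a standard description of granular chains \cite{Rosas}. Hertzian impact on a target that acts as a dashpot goes back to Zener \cite{Zener}. Closed-form transient fields for a mass-like boundary were given by de Hoop \cite{deHoop} and Ochmann \cite{Ochmann}. Our contributions are the design, the matching lemma, and the theorems on the coupled lens.

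\section{Lens Setup}

Water of density $\rho$ and sound speed $c$ fills $z>0$ and obeys linear acoustics. The plane $z=0$ is covered by a limp sheet, with mass $\sigma$ per unit area and no tension or bending stiffness. It idealizes a mosaic of small hard tiles sealed by a thin film. We use units in which $\rho=c=\sigma=1$, so the unit of length is $\sigma/\rho$.

Each chain has $N$ identical beads with lossless Hertzian contacts. There is a gap $g_j$ in front of bead $j$, and $g_N$ separates the last bead from the sheet. The first bead is launched with speed $v$.

Let $T_b$ be the duration of a collision between two beads at this speed. Their center of mass moves at $v/2$, so each advances by $vT_b/2$ during the collision. If every $g_j>vT_b/2$, all collisions are therefore binary and exchange the velocities exactly. The last bead reaches the plane $z=0$ with speed $v$, and all other beads are at rest, after a time
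\begin{equation}\label{delay}
\Delta t=\frac1v\sum_{j=1}^N g_j+\frac{N-1}{2}\,T_b .
\end{equation}
Any set of relative delays can thus be set with the gaps, without changing the impact. Enlarging every $g_N$ by $vt_c$ only postpones the whole shot by $t_c$. It also postpones, for as long as desired, the return of a rebounding bead to its neighbor. We therefore treat the last bead as a free body.

The sheet decelerates this bead at the rate
\[
f=k\,\delta_+^{3/2},
\]
where $\delta$ is the overlap, $\delta_+=\max(\delta,0)$, and $k$ is the Hertz constant divided by the bead mass. Let $\mu(x)$ be the mass of last beads per unit area at the point $x$ of the sheet. The load on the sheet is $F=\mu f\ge0$. We first treat the array as a continuum and then pass to finitely many chains.

\section{Theoretical Description}

Let $w$ be the velocity of the last bead, $V$ that of the sheet, and $p$ the acoustic pressure. The equations of motion are
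\begin{gather}
w_t=-f,\qquad \delta_t=w-V,\qquad V_t=\mu f-p|_{z=0},\label{beads}\\
p_{tt}=\Delta p\quad(z>0),\qquad V_t=-p_z|_{z=0}.\label{water}
\end{gather}
The water and the sheet are initially at rest.

\subsection{The sound field}

Equations (\ref{beads}) and (\ref{water}) give $p-p_z=F$ on the sheet. The retarded potential
\[
\Phi(x,z,t)=\int\frac{F(x',t-d)}{2\pi d}\,d^2x',\quad d^2=|x-x'|^2+z^2,
\]
solves the wave equation and has $-\Phi_z=F$ at $z=0$. Hence
\begin{equation}\label{image}
p=\Phi(x,z,t)-\int_0^\infty e^{-\zeta}\,\Phi(x,z+\zeta,t)\,d\zeta ,
\end{equation}
since this solves the wave equation and satisfies $p-p_z=-\Phi_z$. Equivalently, a unit impulse at lateral distance $\varrho$ produces, after a time $\tau$, the pressure
\begin{equation}\label{green}
G=\frac{\delta_D(\tau-d)}{2\pi d}-\Theta(\tau-d)\,\frac{e^{z-Z}}{2\pi Z},\quad Z=\sqrt{\tau^2-\varrho^2}.
\end{equation}
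Here $\delta_D$ and $\Theta$ are the Dirac and Heaviside functions. We write $\mathcal GF$ for the pressure (\ref{image}) on $z=0$.

\subsection{Matching a chain to the water}

A plane wave leaving the sheet at an angle $\theta$ to the normal has $p=RV$, with $R=\sec\theta$. This leads to the \emph{local problem}
\begin{equation}\label{local}
w'=-f,\qquad \delta'=w-V,\qquad V'=\mu f-RV,
\end{equation}
with $w=v$ and $\delta=V=0$ at time $s=0$. After rescaling, it depends only on $\mu$ and
\begin{equation}\label{Lambda}
\Lambda=R\,v^{-1/5}\,(5/4k)^{2/5}.
\end{equation}

\medskip\noindent\textbf{Lemma.} \emph{Let $\Lambda\le0.3$ and $0\le\mu\le2$.}

\emph{(a) The overlap has a single maximum and returns to zero at a time $T$, with $\delta'(T)<0$.}

\emph{(b) There is a mass ratio $\mu_*(\Lambda)\in(1,2)$ at which the exit velocity $w_T=w(T)$ is exactly zero, and $w_T<0$ for $\mu<\mu_*$. For $\mu=1$, $w_T^2<0.087v^2$.}

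\emph{(c) Let $\mu<\mu_*$ and write $V=\mu U$, where $U'=f-RU$ and $U(0)=0$. There is a time $s_*\in(0,T)$ such that $U'>0$ on $(0,s_*)$, $U'<0$ for all $s>s_*$, and $U''(s_*)<0$. It is a $C^1$ function of $(\mu,R,v)$.}

\medskip\noindent\emph{Proof.} (a) Put $\alpha=1+\mu$ and $\Pi(\delta)=\frac25k\delta_+^{5/2}$. The energy $\mu w^2/2+V^2/2+\mu\Pi$ has derivative $-RV^2$. Since also $f\ge0$, we have $0\le V\le v\sqrt\mu$. The relative motion obeys $\delta''=-\alpha f+RV$, so
\begin{equation}\label{rel}
\left(\delta'^2/2+\alpha\Pi\right)'=RV\delta' .
\end{equation}
The compression ends at some overlap $\delta_m$, since otherwise $w\to-\infty$ while $w>V\ge0$. Let $\Pi_m=\Pi(\delta_m)$. By (\ref{rel}), $\alpha\Pi_m\ge v^2/2$, so $\delta_m\ge\delta_0=(5v^2/4\alpha k)^{2/5}$. As $\Pi(\delta)/\delta$ increases with $\delta$,
\[
RV\le\kappa\,\frac{\alpha\Pi_m}{\delta_m},\qquad
\kappa=\frac{2R\delta_0\sqrt\mu}{v}=\frac{2\Lambda\sqrt\mu}{\alpha^{2/5}} .
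\]
The number $\kappa$ increases with $\mu$. It is below $0.455$ at $\mu=1$ and below $0.547$ at $\mu=2$. In particular $\delta''<0$ at $\delta_m$.

Integrate (\ref{rel}) from the maximum, forward or backward in time. With $\xi=\delta/\delta_m\in[0,1]$, both monotone branches satisfy
\begin{align*}
\delta'^2/2&\ge\alpha\Pi_m\left[1-\xi^{5/2}-\kappa(1-\xi)\right]\\
&\ge(1-\kappa)\,\alpha\Pi_m\,(1-\xi^{5/2}).
\end{align*}
So $\delta'$ does not vanish again before $\delta=0$, and $|\delta'(T)|\ge v\sqrt{1-\kappa}$. Moreover $2\int_0^1(1-\xi^{5/2})^{-1/2}d\xi<2.95$ and $\delta_m/\sqrt{2\alpha\Pi_m}\le\delta_0/v$. Therefore
\begin{equation}\label{time}
RT\le\frac{2.95\,\Lambda}{\alpha^{2/5}\sqrt{1-\kappa}} .
\end{equation}
This is below $0.91$ at $\mu=1$ and below $0.85$ at $\mu=2$.

(b) Let $j=\int_0^sf=v-w$ and $y=\int_0^sV$, so that $V=\mu j-Ry$. The identity $\int_0^Tf\delta'\,ds=0$ becomes $\int(v-\alpha j+Ry)\,dj=0$. With $j_T=j(T)$ and $\bar y=j_T^{-1}\int y\,dj$, this gives
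\begin{equation}\label{exit}
\frac{\alpha j_T}{2}=v+R\bar y,\qquad
w_T=\frac{(\mu-1)v-2R\bar y}{1+\mu}.
\end{equation}
Since $\bar y>0$ for $\mu>0$, we have $w_T<0$ for $0\le\mu\le1$. Integration by parts and $V\le\mu j$ give
\[
j_T\,\bar y=\int_0^TV\,(j_T-j)\,ds\le\frac{\mu Tj_T^2}{4}.
\]
Thus $j_T(\alpha/2-\mu RT/4)\le v$. At $\mu=1$ this yields $j_T<1.2945v$, which is the stated bound. At $\mu=2$ it yields $j_T<v$, so $w_T>0$. Because $\delta'(T)\ne0$, $w_T$ is continuous in the parameters. We take $\mu_*$ to be its first zero.

(c) We have $(e^{Rs}U')'=e^{Rs}\,df/ds$, which is positive during compression and negative during restitution. Also $U'(0)=0$ and $U'(T)=-RU(T)<0$. So $U'$ has exactly one zero in $(0,T)$. It lies in the restitution phase, and there $U''=df/ds<0$. After $T$, $\delta'=w_T-V<0$, so contact never resumes and $U'=-RU<0$. The system (\ref{local}) is $C^1$, and the implicit function theorem gives the last claim. \hfill$\square$

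\medskip
At $\mu=\mu_*$ the bead stops dead, and all of its energy passes into the load $R$. By (\ref{Lambda}), the striking speeds
\begin{equation}\label{speeds}
v=v_0\sec^5\theta
\end{equation}
make $\Lambda$, and hence $\mu_*$, independent of the angle. Linear contacts would not allow this, because their dynamics does not depend on amplitude.

\section{Results}

\subsection{Absence of ringing}

The first result is exact for arrays of any size or density.

\medskip\noindent\textbf{Theorem 1.} \emph{Let the load $F\ge0$ be bounded and compactly supported in space and time, with total impulse $I>0$. Let $X$ be a point at depth $z>0$, and let $t_X$ be the last time at which a direct ray from the support of $F$ reaches $X$. For $t>t_X$, the function $-p(X,t)$ is completely monotone:
\[
(-1)^{n}\,\partial_t^n(-p)\ge0\qquad(n=0,1,2,\dots).
\]
Moreover $0<-p\le Ie^{-(t-t_X)}/(2\pi z)$.}

\medskip\noindent\emph{Proof.} For $t>t_X$ only the second term of (\ref{green}) contributes. So $-p$ is a superposition, with nonnegative weights, of the functions $e^{z-Z}/(2\pi Z)$. The derivative $dZ/d\tau=(1-\varrho^2/\tau^2)^{-1/2}$ is a series in $\tau^{-2}$ with nonnegative coefficients, so it is completely monotone. The function $e^{-Z}/Z$ is completely monotone in $Z$. A completely monotone function of a positive function with completely monotone derivative is completely monotone \cite{Feller}. Finally, with $u=\tau-d\ge t-t_X$, we have $Z^2=z^2+2du+u^2\ge(z+u)^2$, which gives the bound. \hfill$\square$

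\subsection{The coupled lens}

It remains to solve for the load, since each chain feels the sound emitted by the others. Fix a closed disk $A$ in the plane and a compact set $\mathcal K$ in $z>0$. Fix a nonzero Lipschitz function $\hat\mu\ge0$ supported in the interior of $A$. The lens of size $L$ has density $\mu(x)=\hat\mu(x/L)$ on the disk $LA$, and its focus $X_f$ may be any point of $L\mathcal K$.

Let $r(x)$ be the distance from $x$ to $X_f$, let $n(x)$ be the unit vector toward $X_f$, and let $\theta(x)$ be its angle to the normal. By compactness, $\theta\le\theta_0<\pi/2$ on $LA$. The striking speed $v$ is a fixed positive Lipschitz function of $(x/L,X_f/L)$. We call the design \emph{admissible} if $\Lambda\le0.3$ and $\mu<\mu_*(\Lambda)$ for all $x\in LA$ and all foci.

We use the retarded time $s=t+r(x)$. The gaps are set by (\ref{delay}) so that the bead at $x$ would reach $z=0$ at $s=-s_*(x)$. A superscript $0$ denotes the solution of the local problem at $x$, shifted to start at this time and preceded by free flight. Every $V^0$ then peaks at $s=0$.

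The efficiency $\eta$ is the fraction of the input energy $\frac12\int\mu v^2d^2x$ that the sound field eventually carries out of every bounded region.

\medskip\noindent\textbf{Theorem 2.} \emph{For an admissible design and all sufficiently large $L$, the solution of (\ref{beads}) and (\ref{water}) has the following properties for every focus in $L\mathcal K$.}

\emph{(i) Each chain makes exactly one contact with the sheet. Theorem 1 therefore applies at every point in the water.}

\emph{(ii) The pressure at the focus changes sign exactly once, from positive to negative.}

\emph{Furthermore, as $L\to\infty$, uniformly in the focus:}

\emph{(iii) $p(X_f+Y,t)/L-P(Y,t)\to0$, uniformly for all $t$ and bounded $Y$, where
\begin{equation}\label{bullet}
P(Y,t)=\frac1L\int\frac{V^0_s(x,\,t-n\cdot Y)}{2\pi r}\,d^2x .
\end{equation}
The profile $P$ depends on $L$ and $X_f$ only through $X_f/L$, and $|P|\le C/|Y|$.}

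\emph{(iv) $\eta-\left(1-\int\mu w_T^2\,d^2x\big/\!\int\mu v^2\,d^2x\right)\to0$.}

\medskip\noindent\emph{Proof.} All constants below are independent of $L$ and of the focus. Put $a=1-\sin\theta_0$. By the Lemma and compactness, there are $S_0,T_1,\beta>0$ such that all local contacts lie in $-S_0\le s\le T_1-1$ and $w_T\le-\beta$.

\emph{Step 1: comparison with the local problem.} On $LA$ we have $|\nabla r|\le\sin\theta_0$. So a load at $(x',s')$ can affect $(x,s)$ only if $s'\le s-a|x-x'|$. Let $M(s)$ be the supremum of $|F|$ up to retarded time $s$, for a load $F$ of either sign. In both terms of (\ref{image}) we have $d\ge|x-x'|$, and therefore
\begin{align}
|\mathcal GF(x,s)|&\le2\int\frac{M(s-a|x-x'|)}{2\pi|x-x'|}\,d^2x'\nonumber\\
&=\frac2a\int_{-\infty}^sM(s')\,ds' .\label{volterra}
\end{align}
The problem is thus of Volterra type in $s$. Picard iteration gives a unique continuous solution for as long as it stays bounded.

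Fix $S\ge T_1$ and $x\in LA$. Compare the load $F^0=\mu f^0$ with the plane-wave load
\[
F^x(x',t)=F^0(x,\phi),\quad \phi=t+r(x)+\nabla r(x)\cdot(x'-x).
\]
The plane wave $p=RV^0(x,\phi-z\cos\theta)$, with $R$ and $\theta$ taken at $x$, solves the wave equation. By (\ref{local}) it satisfies $p-p_z=F^x$ on the sheet. It vanishes in each backward sound cone at early times, so it is the causal solution. Hence $\mathcal GF^x=RV^0$ at $x$.

For $s\le S$, only points with $|x-x'|\le(S+S_0)/a$ contribute to $\mathcal GF^0$ or $\mathcal GF^x$ at $x$. The functions $\mu$, $R$, $v$, $s_*$ and $\nabla r$ have Lipschitz constants $O(1/L)$, and $f^0$ is Lipschitz in time and in the parameters. So $|F^0-F^x|\le C_S/L$ at the contributing points and times. It follows that $|\mathcal GF^0-RV^0|\le C_S/L$.

Let $e(s)$ be the supremum of $|\delta-\delta^0|+|w-w^0|+|V-V^0|$ over $LA$ up to retarded time $s$. While $e\le1$, we have $|f-f^0|\le Ce$. Subtracting (\ref{local}) from (\ref{beads}) and using (\ref{volterra}) gives $e(s)\le C_S/L+C_S\int_{-S_0}^se$. By Gronwall's inequality, for large $L$,
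\begin{equation}\label{close}
e(S)\le C_S'/L .
\end{equation}
In particular $\delta$ and $\delta_s$ are uniformly close to $\delta^0$ and $\delta^0_s$. The two zeros of $\delta^0$ are simple, so there is exactly one contact up to time $S$. On $[T_1,S]$ we have $\delta<0$ and $w\le-\beta/2$.

\emph{Step 2: no later contact.} Set the load to zero for $s>T_1$, and let $J(x)=\int F\,dt$. We show that the resulting sheet motion never reaches a bead, so that it is the true solution.

Integrate (\ref{green}) over time at $z=0$. The result is zero for $\tau<\varrho$, and for $\tau>\varrho$ it is
\[
H(\varrho)+\int_Z^\infty\frac{e^{-\zeta}\,d\zeta}{2\pi\sqrt{\varrho^2+\zeta^2}}\le H(\varrho)+\frac{e^{-Z}}{2\pi\tau},
\]
where
\[
H(\varrho)=\frac1{2\pi}\int_0^\infty e^{-\zeta}\left[\frac1\varrho-\frac1{\sqrt{\varrho^2+\zeta^2}}\right]d\zeta .
\]
Here $H\ge0$ and $\int H\,d^2x=\int_0^\infty\zeta e^{-\zeta}d\zeta=1$. Since $V=J-\int p\,dt$ for $s>T_1$, and $F\ge0$,
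\begin{gather}
V\ge J-H*J-E,\label{lower}\\
E=\iint_{\tau>\varrho}F(x',s')\,\frac{e^{-Z}}{2\pi\tau}\,d^2x'\,ds',\nonumber
\end{gather}
with $\varrho=|x-x'|$ and $\tau=s-s'+r(x')-r(x)$.

By (\ref{close}) with $S=T_1$, $J$ is within $C/L$ of a bounded function with Lipschitz constant $C/L$. Dominated convergence then gives
\begin{equation}\label{residual}
\sup|J-H*J|\to0\qquad(L\to\infty).
\end{equation}

To bound $E$, use polar coordinates about $x$ and put $u=\tau-\varrho$. Along each ray in $LA$, $du/d\varrho\le-a$. Where $u>0$, we have $s-s'\le\tau+\varrho$, so $Z^2=u(\tau+\varrho)\ge u(s-T_1)$. Also $\varrho/\tau\le1$. Therefore
\[
E\le C\int_0^\infty e^{-\sqrt{u(s-T_1)}}\,du=\frac{2C}{s-T_1},
\]
where $C=(S_0+T_1)\sup F/a$ is bounded independently of $S$.

Choose $S$ so that $E\le\beta/8$ for $s\ge S$. Then take $L$ large enough for Step 1 and for the supremum in (\ref{residual}) to be at most $\beta/8$. For $s\ge S$, (\ref{lower}) gives $V\ge-\beta/4$, so $\delta_s=w-V\le-\beta/4$. The overlap stays negative, which proves (i).

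\emph{Step 3: the sound bullet.} Let $z_f$ be the depth of the focus, and regard $F$ as a function of $(x,s)$. By (\ref{green}),
\begin{equation}\label{focus}
p(X_f,t)=\int\Big[F(x,t)-\int_0^\infty\! q(u)F(x,t-u)\,du\Big]\frac{d^2x}{2\pi r},
\end{equation}
where $q=re^{z_f-Z}/Z$ and $Z^2=z_f^2+2ru+u^2$. We have $0\le q\le Re^{-u}$, and $q-Re^{-Ru}\to0$ as $L\to\infty$, uniformly for bounded $u$. The convergence therefore holds in $L^1(du)$, uniformly in $x$.

By (\ref{close}) and (i), $F-F^0\to0$ and $F_s-F^0_s\to0$ uniformly. The bracket in (\ref{focus}) thus approaches $F^0-RV^0=V^0_s$, together with its time derivative. Replacing $X_f$ by $X_f+Y$ changes $r$ to $r+n\cdot Y+O(1/L)$ and changes $R$ by $O(1/L)$. This gives (\ref{bullet}). Next, $|V_s^0|\le Ce^{-|s|}$ and $d^2x/(Lr)\le C\,d\Omega(n)$, where $d\Omega$ is the solid angle. Since $\int e^{-|t-n\cdot Y|}d\Omega\le4\pi/|Y|$, (iii) follows.

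For (ii), let $s_1<0$ be the infimum of $-s_*(x)$ over the points with $\mu>0$. By part (c) of the Lemma, $P(0,t)$ is positive on $(s_1,0)$ and negative for $t>0$, and $P_t(0,0)<0$. Fix a small $h>0$ and consider three ranges of time.

For large $L$, (\ref{close}) shows that $F$ vanishes for $s\le s_1-h$ and is nondecreasing for $s\le s_1+h$. So for $t\le s_1+h$, the bracket in (\ref{focus}) is at least $(1-2hR)F(x,t)\ge0$. On $[s_1+h,T_1]$, convergence in $C^1$ leaves exactly one zero. For $t>T_1$, Theorem 1 gives $p<0$. The profile $P$ and its time derivative depend continuously on $X_f/L\in\mathcal K$, so one threshold for $L$ serves all foci.

\emph{Step 4: the energy.} Because $\int f\delta_t\,dt=0$, the work done on the sheet is $\frac12\int\mu(v^2-w^2)\,d^2x$, where $w$ is the final bead velocity. By (\ref{close}), $w=w_T+O(1/L)$. After the last contact, the energy of the sheet and the water is conserved.

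In any bounded region, (\ref{green}) shows that $p$ and $\nabla p$ eventually decay exponentially. The motion there tends to the steady flow $-\nabla\Psi$, with $\Psi=\int p\,dt$. The function $\Psi$ is harmonic, and on the sheet $\Psi=H*J$ and $-\Psi_z=J-\Psi$. By Green's identity, the energy left in this flow, including the sheet, is $\frac12\int J(J-H*J)\,d^2x$. This is $o(L^2)$ by (\ref{residual}), whereas the input energy is of order $L^2$. The rest of the work is radiated, which proves (iv). \hfill$\square$

\medskip
The size of the bullet (\ref{bullet}) is thus fixed by the local pulse, while its amplitude grows in proportion to $L$.

\subsection{Efficiency and finite arrays}

\noindent\textbf{Corollary 1.} \emph{For any $\mathcal K$ and any $\varepsilon>0$, there is a single lens that satisfies (i), (ii) and $\eta>1-\varepsilon$ at every focus in $L\mathcal K$. Only the gaps and striking speeds change with the focus. If all chains are struck at one speed, with $\Lambda\le0.3$ throughout, $\eta>0.91$ can still be achieved.}

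\medskip\noindent\emph{Proof.} Use the speeds (\ref{speeds}), with $k$ and $v_0$ chosen so that $\Lambda\le0.3$. Then $w_T/v$ is a continuous function of $\mu$ alone, and it vanishes at $\mu_*$. Choose $\mu_0<\mu_*$ at which $(w_T/v)^2<\varepsilon/3$. Let $\hat\mu=\mu_0$ on $A$, except in a thin rim where it falls to zero. Since $|w_T|\le v$, the rim loses at most its share of the input energy, which is below $\varepsilon/3$ if the rim is thin enough. Now apply (iv). For a common speed, take $\mu_0=1$ and use the bound in part (b) of the Lemma. \hfill$\square$

\medskip
To obtain a finite array, divide the aperture into cells of diameter at most $b$, each with one chain. The chain takes $\mu$, $v$ and its arrival time from one point of its cell. Its beads have mass $\mu$ times the cell area, and the same $k$. It spreads its force evenly over the cell, and its overlap is measured from the mean displacement of the cell.

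\medskip\noindent\textbf{Corollary 2.} \emph{For fixed, sufficiently large $L$ and all sufficiently small $b$, the finite array satisfies (i) and (ii). Its efficiency tends to that of the continuum as $b\to0$.}

\medskip\noindent\emph{Proof.} In ordinary time $t$, the bound (\ref{volterra}) holds with $a=1$. On a bounded time interval, the continuum solution is uniformly continuous in $x$ and in the focus. It therefore satisfies the cell equations up to errors that vanish uniformly with $b$. Gronwall's inequality gives uniform convergence of $\delta$, $w$ and $V$ on that interval. Choose the interval so that it ends with $s>S$ throughout $LA$. Steps 2--4 use only $F\ge0$ and uniform closeness to the local solution, with margins to spare, so they apply again. The lower bound on $V$ also holds for its cell means. \hfill$\square$

\medskip
The condition $\Lambda\le0.3$ is met by ordinary materials. Take steel beads (density 7800~kg/m$^3$, contact modulus 110~GPa) shaped as cylinders 1~mm wide and 2~mm long, with ends of radius 10~mm. Take $\sigma=7$~kg/m$^2$, so that close packing allows $\mu$ up to 2. At $v=0.555$~m/s, the particle speed measured in Ref.~\cite{Donahue}, $\Lambda\approx0.24\sec\theta$. A common striking speed is then admissible up to $\theta=35^\circ$ with $\mu=1$, and (\ref{time}) gives $T<3.5~\mu$s. The full 55~$\mu$s range of Ref.~\cite{Donahue} corresponds to 31~$\mu$m of added gap.

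For these values the Lemma gives $\max V\ge w_T+|\delta'(T)|\ge0.44v$. Consider an aperture of radius 11~cm focused on its axis at 16~cm, and neglect the rim. The positive lobe of the leading term (\ref{bullet}) has impulse $\rho\int\max V\,d^2x/(2\pi r)$ and lasts less than $3.5~\mu$s. Its peak therefore exceeds 2~MPa, for an input of about 40~mJ shared by about $2\times10^4$ chains. This figure is only an estimate for the finite lens, because we have not computed explicit thresholds for $L$ and $b$.

\section{Conclusion}

We have shown that, within linear acoustics and Hertzian contact mechanics, a granular lens can have a tunable focus, unrestricted delays, an exactly bipolar focal pulse with a monotone tail, and an efficiency arbitrarily close to one. These properties follow from the coupled dynamics, including the interaction of the chains through the water. The price is a dense array and an interface with negligible stiffness. The lens has not been built or simulated. An experiment would need to assess the stiffness and finite extent of the sheet, contact losses, scatter in the striking speeds, and cavitation at high amplitude.

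\end{document}
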